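\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\nexp}{\textsc{NExpTime}\xspace}
\newcommand{\FO}{\mathrm{FO}^2}
\newcommand{\Ct}{\mathrm{C}^2}
\newcommand{\CF}{\mathrm{C}^2(\mathrm{forests})}
\newcommand{\Nz}{\mathbb N_0}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sy}{\mathcal S}
\newcommand{\n}{\mathbf n}
\newcommand{\z}{\mathbf z}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Acyc}{\mathrm{Acyc}}

\title{Finite satisfiability for two-variable logic with counting\\ and any number of successors and forests}
\author{Claude}
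\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that finite satisfiability for two-variable logic with any number of successor relations of linear orders is \nexp-complete. The previous upper bound was \textsc{2ExpSpace}. The result holds even with counting quantifiers, further binary relations, and arbitrary forests in place of successors. Spectra in this logic are effectively semilinear.
\end{abstract}

\section{Introduction}

Two-variable first-order logic ($\FO$) is decidable \cite{Mor} and \nexp-complete \cite{GKV}, and so is its extension $\Ct$ with counting quantifiers \cite{PH}. Neither logic can say that a relation is a list or a tree, although these are the basic structures in databases and in programs with pointers. It is therefore natural to ask how many such relations can be built into the logic, and at what cost.

We show that over finite structures any number of them can be added at no cost in complexity. Finite satisfiability for $\Ct$ with $k$ forests is \nexp-complete, where $k$ is part of the input and other unary and binary relations are unrestricted. The successor relation of a finite linear order is a special forest, so this also determines the complexity of $\FO$ with $k$ successors.

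The results discussed next concern finite structures unless we say otherwise. The logic $\FO$ with two successors and unary predicates was studied by Manuel \cite{Man}. Figueira \cite{Fig} proved it \nexp-complete and asked about three or more successors; see also \cite{ZH}. The upper bound was extended to $\Ct$ with two ranked forests by Charatonik and Witkowski \cite{CW}, and to two unranked forests in \cite{CGPW}. Recently, Je\.z, Michaliszyn and Witkowski \cite{JMW} proved that $\FO$ with arbitrarily many successors is decidable in \textsc{2ExpSpace}, with a triply exponential bound on the smallest model. They count models with signs and derive a recurrence for the counts. Their work is the closest to ours, and it covers neither counting quantifiers nor forests. To our knowledge, even decidability was open for $\Ct$ with three successors and for $\FO$ with three forests. Over possibly infinite orders, $\FO$ with arbitrarily many successors is in 2\nexp \cite{MW}.

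The orders themselves cannot be added: $\FO$ with three linear orders \cite{Kie} and $\Ct$ with two \cite{CWo} are undecidable. Semilinearity of spectra was known for plain $\Ct$ \cite{KT,BLT} and for connected graphs with finitely many prescribed local profiles \cite{Rib}. We obtain it for any number of simultaneous forest or connectivity constraints.

\section{Preliminaries}

We write $\Nz=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$, and $\#S$ for the cardinality of $S$. Paths and cycles in digraphs are directed, and loops count as cycles.

A \textbf{linear system} is a finite set of linear equations and inequalities with integer coefficients and unknowns in $\Nz$. It defines the projection of its solution set onto some designated unknowns. A set of vectors is \textbf{generated in time} $\tau$ if it is the union of the sets defined by the linear systems that a nondeterministic algorithm with running time $\tau$ outputs on its accepting runs. Such a set is effectively semilinear \cite{GS}. A solvable linear system has a solution of polynomial bit length \cite{Pap}.

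\subsection{Permutations}

The \textbf{sign} of a bijection between finite linearly ordered sets is the parity of its number of inversions. Whether two bijections from $A$ to $B$ have the same sign does not depend on the orders. Their \textbf{distance} $d$ is the number of points on which they differ. It is also the distance between their inverses. A permutation is \textbf{cyclic} if it has exactly one cycle, fixed points included. A permutation has the sign of a cyclic one iff its number of cycles is odd.

For a permutation $\pi$ of $B$ and $U\subseteq B$, the \textbf{induced permutation} $\pi^U$ sends $u\in U$ to the first element of $U$ among $\pi(u),\pi^2(u),\dots$. Its cycles correspond to the cycles of $\pi$ that meet $U$. We compose from right to left. If $\sigma$ fixes every point outside $U$, then $\pi$, $\sigma\pi$ and $\pi\sigma$ have the same cycles avoiding $U$, and
\begin{equation}\label{eq:ind}
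(\sigma\pi)^U=\sigma\pi^U,\qquad (\pi\sigma)^U=\pi^U\sigma .
\end{equation}

\subsection{Tiles and assemblies}

We represent structures by local pieces whose half-edges are matched, as is usual for two-variable logics; compare the profiles and realisations of \cite{JMW}.

A \textbf{tile system} $\T$ of dimension $k\ge1$ has a finite set $C$ of colours and a finite set $T$ of tiles. Each colour $c$ has a direction $\varepsilon_i(c)\in\{+,-,0\}$ for each $i\in[k]$, and it \textbf{carries} the set $I_c=\{i\mid\varepsilon_i(c)\neq0\}$. Each tile has a finite list of \textbf{ports}, and each port has a colour and a side, $\mathsf A$ or $\mathsf B$. Let $i\in I_c$. A port of colour $c$ is an \textbf{$i$-exit} if it has side $\mathsf A$ and $\varepsilon_i(c)=+$, or side $\mathsf B$ and $\varepsilon_i(c)=-$. Otherwise it is an \textbf{$i$-entry}. We require that each tile has at most one $i$-exit for each $i$. We write $\|\T\|$ for the total number of colours, tiles and ports.

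A vector $\n\in\Nz^T$ determines \textbf{vertices} $(t,s)$ for $t\in T$ and $s\in[n_t]$, each with its own copy of the ports of $t$. Let $A_c$ and $B_c$ be the sets of these ports that have colour $c$ and side $\mathsf A$ and $\mathsf B$, respectively. The vector is \textbf{balanced} if $\#A_c=\#B_c$ for all $c$. An \textbf{assembly} of $\n$ is a family $f$ of bijections $f_c:A_c\to B_c$, and the pairs $(a,f_c(a))$ are its \textbf{edges}. Ports and edges carry what their colours carry. The edges carrying $i$, directed from exit to entry, form a digraph $G_i$ on the vertices, of out-degree at most one.

The assembly is \textbf{acyclic} if no $G_i$ has a cycle. We call $\T$ \textbf{regular} if each tile has exactly one $i$-entry and one $i$-exit for each $i$. An assembly in a regular system is \textbf{Hamiltonian} if each $G_i$ is a single cycle. The sets of nonzero vectors that have such assemblies are denoted by $\Acyc(\T)$ and $\Ham(\T)$.

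To \textbf{rematch} edges $(a_s,b_s)$ of one colour is to replace them by the edges $(a_s,b_{\sigma(s)})$ for a permutation $\sigma$. The rematching is nontrivial if $\sigma$ is not the identity. A \textbf{switch} is the nontrivial rematching of two edges.

\subsection{$\Ct$ with forests}

Formulas of $\CF$ use the variables $x,y$, equality, unary and binary predicates, and quantifiers $\exists^{\ge m}$, $\exists^{\le m}$, $\exists^{=m}$ with $m$ in binary. The input declares some binary predicates $F_1,\dots,F_k$ to be forests. A \textbf{model} is a finite nonempty structure that satisfies the sentence and in which each $F_i$ is an acyclic relation of out-degree at most one. We read $F_i(x,y)$ as ``$y$ is the parent of $x$''. The forest $F_i$ is the successor relation of a linear order exactly when
\begin{equation}\label{eq:succ}
\forall x\,\exists^{\le1}y\,F_i(y,x)\ \land\ \exists^{\le1}x\,\forall y\,\lnot F_i(x,y).
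\end{equation}
The \textbf{spectrum} of a sentence is the set of vectors that list, for some model, its size and the cardinalities of its unary predicates.

\paragraph{Normal form.}
A sentence is in normal form if it has the shape
\[
\forall x\forall y\,\chi\ \land\ \bigwedge_h\forall x\,\bigl(\exists^{\le m_h}y\,W_h(x,y)\ \land\ (P_h(x)\leftrightarrow\exists^{=m_h}y\,W_h(x,y))\bigr),
\]
where $\chi$ is quantifier-free and the $W_h,P_h$ are predicates. We also require that $k\ge1$ and that, for $i\in[k]$, we have $W_i=F_i$, $m_i=1$, and $\chi$ implies $\lnot(F_i(x,y)\land F_i(y,x))$. The following routine fact is proved in the appendix.

\begin{lemma}\label{lem:nf}
From a sentence $\varphi$ one can compute in polynomial time a sentence $\varphi'$ in normal form such that the models of $\varphi$ are exactly the reducts of the models of $\varphi'$.
\end{lemma}

\section{Results}

\begin{theorem}\label{th:main}
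Finite satisfiability for $\CF$ is \nexp-complete, with the number of forests as part of the input.
\end{theorem}

\begin{theorem}\label{th:spec}
The spectrum of a sentence $\varphi$ of $\CF$ is generated in time $2^{|\varphi|^{O(1)}}$. In particular it is effectively semilinear, and if $\varphi$ has a model then it has one of size at most doubly exponential in $|\varphi|$.
\end{theorem}

Theorem~\ref{th:spec} gives the upper bound of Theorem~\ref{th:main}: guess a linear system and a solution. Hardness holds already for $\FO$ with unary predicates only \cite{EVW}. Doubly exponential models are unavoidable, since a sentence can describe the complete binary tree of depth $2^n-1$ by storing depths in $n$ unary predicates. By \eqref{eq:succ} we obtain the following.

\begin{corollary}
Finite satisfiability for $\FO$, and for $\Ct$, with $k$ successor relations of linear orders and arbitrary further unary and binary predicates is \nexp-complete. This holds for each fixed $k$ and also when $k$ is part of the input.
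\end{corollary}

Forests can also witness reachability, which gives the next corollary (see the appendix).

\begin{corollary}\label{cor:reach}
Both theorems remain true if we add, with arbitrary nesting and negation, formulas stating that some path of $\psi(x,y)$-edges leads from $x$ to an element satisfying $\vartheta$. In particular, any number of definable relations can be required to be connected or strongly connected.
\end{corollary}

\paragraph{Proof sketch.}
An edge may belong to several forests, so a change that repairs one forest may create a cycle in another. In Section~\ref{sec:paths} we show by a parity argument that any $2^k+1$ edges of one colour can nevertheless be nontrivially rematched without harming any forest. We use this to rearrange all forests at once so that each is shallow outside a few paths.

In Section~\ref{sec:perm} we prove a combinatorial statement. If two families of permutations are far from each other, and each can be made cyclic by a common factor, then only the sign can prevent one factor from serving both families.

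In Section~\ref{sec:ass} we deduce that cycles which often part ways can be built independently. What remains consists of few stretches along which cycles run together, and a small assembly certifies these. This describes $\Ham(\T)$ by linear systems. We then reduce acyclic assemblies to Hamiltonian ones, and models to acyclic assemblies.

\section{The few paths property}\label{sec:paths}

Fix a tile system of dimension $k$, and from now on let $q=2^k+1$. The next proof counts sets of cycles, as do \cite{JMW} and the Cut\&Count method \cite{CNP}. We use the count to find a second solution, in the spirit of \cite{Tho}.

\begin{lemma}[Exchange]\label{lem:ex}
Suppose that a set $V_0$ of vertices of an assembly meets every cycle of every $G_i$. Then any $q$ edges of one colour have a nontrivial rematching that preserves this property.
\end{lemma}

With $V_0=\emptyset$ the lemma preserves acyclicity. With a single vertex as $V_0$ in a regular system, it preserves Hamiltonicity.

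\begin{proof}
Consider the tuples $Z=(Z_1,\dots,Z_k)$ of sets of ports with the following property. At each vertex, $Z_i$ contains either no port or exactly the $i$-exit and one $i$-entry, and at the vertices of $V_0$ it contains no port. The trace of a port is the set of those $i$ for which it lies in $Z_i$. An assembly \emph{respects} $Z$ if the two ports of each edge have the same trace. We count the pairs $(g,Z)$ in which $g$ results from one of the $q!$ rematchings and respects $Z$.

Fix $Z$, and let $q_I$ be the number of the chosen edges whose $\mathsf A$-port has trace $I$. The number of $g$ respecting $Z$ is $0$ or $\prod_{I\subseteq[k]}q_I!$. Since $q>2^k$, some $q_I$ is at least $2$. So the number of pairs is even.

Now fix $g$. The cycles of $G_i$ are disjoint, and the possible sets $Z_i$ correspond bijectively to the sets of cycles of $G_i$ that avoid $V_0$. The number of $Z$ respected by $g$ is thus a power of two, and it is odd iff no cycle avoids $V_0$. Hence the number of rematchings with the required property is even. The trivial one is among them, so there is another.
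\end{proof}

Let $Q=4^k\cdot\#C$ and $L=Q^2+2Q$. The heavy path decomposition \cite{ST} would give the next statement with a bound logarithmic in the number of vertices. We need a bound independent of that number.

\begin{proposition}\label{prop:light}
Every $\n\in\Acyc(\T)$ has an acyclic assembly in which the edges of each $G_i$ can be divided into \emph{heavy} and \emph{light} ones, so that at most one heavy edge enters each vertex and each path has at most $L$ light edges.
\end{proposition}

\begin{proof}
A \emph{marking} of an acyclic assembly consists, for each $i$, of a list of edge-disjoint nonempty paths of $G_i$. Its weight is the sum of the lengths of all these paths. Choose an acyclic assembly of $\n$ and a marking with at most $Q$ paths for each $i$, so that the weight $w$ is maximum.

\begin{claim}
No $G_i$ has a path of $Q+1$ edges that are all unmarked for $i$.
\end{claim}
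\begin{proof}
Otherwise we add this path to the marking. By maximality, there are now exactly $Q+1$ paths for $i$. Consider all marked acyclic assemblies of $\n$ of weight at least $w+Q+1$ that have exactly $Q+1$ paths $P_1,\dots,P_{Q+1}$ for $i$ and at most $Q$ paths for each other index. Take one that maximises $\sum_s s\,|P_s|$. Each $P_s$ has at least $Q+1$ edges, as otherwise deleting it would leave weight greater than $w$.

Let $e_s$ be the edge of $P_s$ that is preceded by exactly $Q+1-s$ edges of $P_s$. Classify these $Q+1$ edges by their colour and by the set of indices for which they are marked. There are at most $2^k\#C$ classes, so $q$ of the edges lie in one class. Rematch them by Lemma~\ref{lem:ex}.

For each index, either no marked path is affected, or the marked paths are cut at all $q$ edges and rejoined along the new ones. No cycle arises, so the number of paths and their total length are unchanged. For the index $i$, give each new path the number of the old path whose final part it has. The new $P_s$ then begins like the old $P_{\sigma(s)}$, where $\sigma$ is a permutation other than the identity, and its length is $|P_s|+s-\sigma(s)$. Thus $\sum_s s\,|P_s|$ grows by
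\[
\sum_s s\,(s-\sigma(s))=\tfrac12\sum_s(s-\sigma(s))^2>0,
\]
a contradiction.
\end{proof}

In $G_i$, at each vertex entered by a marked edge, declare one such edge heavy. All other edges are light. Let $P$ be a path of $G_i$. Two paths that meet stay together until one of them ends, so each marked path shares an interval of edges with $P$. The unmarked edges of $P$ therefore form at most $Q+1$ intervals, each of length at most $Q$. At the head of each marked light edge of $P$, some marked path joins $P$ through an edge outside $P$, and each marked path does this at most once. So $P$ has at most $Q(Q+1)+Q=L$ light edges.
\end{proof}

\section{Permutations under cycle constraints}\label{sec:perm}

Let $A$ and $B$ be disjoint finite sets of equal size. A bijection $h:A\to B$ \textbf{closes} a bijection $\alpha:B\to A$ if $h\alpha$ is cyclic. Bijections closed by the same $h$ have the same sign, but equal signs are not sufficient. For example, if $\delta$ is a $3$-cycle in $B$, then \eqref{eq:ind} shows that no $h$ closes all of $\alpha$, $\alpha\delta$ and $\alpha\delta^{-1}$. We show that such obstructions occur only among bijections that are near each other.

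We use the fact that every even permutation of a finite nonempty set is a product of two cyclic permutations \cite{Ber}. The proof reserves a small structure that later absorbs the errors of a greedy construction, as in the absorbing method \cite{RRS}.

\begin{lemma}\label{lem:order}
Let $m\ge2$, let $\beta_1,\dots,\beta_m:B\to A$ be bijections of the same sign, and let $\gamma_1,\dots,\gamma_m$ be cyclic permutations of a nonempty set $U\subseteq B$. Put $w=\#U+m+m^2$. If $d(\beta_l,\beta_j)>6m^4w$ for all $l\ne j$, then some $h$ closes every $\beta_l$ and satisfies $(h\beta_l)^U=\gamma_l$ for every $l$.
\end{lemma}

\begin{proof}
Choose disjoint sets $R=\{r_1,\dots,r_m\}$ and $Y_j=\{y_{j,1},\dots,y_{j,m}\}$, $j\in[m]$, in $B\setminus U$. Let $W$ be their union with $U$, so that $\#W=w$. Let $E_l$ be the digraph on $W$ formed by the following disjoint paths:
\begin{itemize}
\item a path through all of $U$ that follows $\gamma_l$;
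\item the path $y_{j,1}\to\dots\to y_{j,m}$, for each $j\neq l$;
\item the arc $r_s\to y_{l,s}$, for each $s\in[m]$.
\end{itemize}
For a partial injection $h$ from $A$ to $B$, let $D_l$ be the digraph on $B$ with the arcs $b\to h(\beta_l(b))$, where defined.

\begin{claim}
There is a partial injection $h$ whose image avoids $R$, such that no $D_l$ has a cycle, and for each arc $u\to u'$ of $E_l$ there is a path from $u$ to $u'$ in $D_l$ with no inner vertex in $W$.
\end{claim}
\begin{proof}
Consider the undirected graph on $A\cup B$ with the edges $\{b,\beta_l(b)\}$. Its degree is at most $m$. We maintain a set of \emph{centres}, initially $W$, and call a point \emph{fresh} if its distance in this graph from every centre is at least $4$. There will be at most $3mw$ centres, so at most $3mw\cdot2m^3$ points are not fresh. For $l\neq j$ we can therefore always find a fresh $b$ with $\beta_l(b)\ne\beta_j(b)$, and a fresh $a$ with $\beta_l^{-1}(a)\neq\beta_j^{-1}(a)$. We use only centres and their neighbours, so a fresh point and its neighbours are unused. We start with $h$ empty.

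\emph{Phase 1.} For each $l\in[m]$ and $u\in W$, put a token $(l,u)$ on $\beta_l(u)$. While some point $a$ holds two tokens, with indices $l$ and $j$, do the following. Choose a fresh $b$ with $\beta_l(b)\neq\beta_j(b)$, make it a centre, and set $h(a)=b$. Move each token on $a$, say of index $l'$, to $\beta_{l'}(b)$. Tokens on one point have distinct indices, because this holds initially and groups of tokens only split. Each step increases the number of occupied points. After fewer than $mw$ steps, each token $(l,u)$ is alone on a point $a(l,u)$ outside the domain of $h$.

\emph{Phase 2.} For each $l\in[m]$ and $u\in W\setminus R$, put a new token $(l,u)$ on $u$. While some point $b$ holds two tokens, with indices $l$ and $j$, choose a fresh $a$ with $\beta_l^{-1}(a)\ne\beta_j^{-1}(a)$, make it a centre, and set $h(a)=b$. Move each token on $b$, say of index $l'$, to $\beta_{l'}^{-1}(a)$. After fewer than $mw$ steps, each new token $(l,u)$ is alone on a point $b(l,u)$ outside the image of $h$. Since $m\ge2$, it has moved at least once.

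\emph{Phase 3.} For each $l$ and each arc $u\to u'$ of $E_l$, set $h(a(l,u))=b(l,u')$. Then $h$ is still a partial injection whose image avoids $R$, and the routes of the two tokens form the required path.

It remains to exclude a cycle in $D_l$. A walk from $u\in W$ follows the first token $(l,u)$, and it continues past $a(l,u)$ only if an arc of $E_l$ leaves $u$. Since $E_l$ is acyclic, a cycle must avoid $W$. View it as a cyclic sequence of pairs of $h$, in which $(a,b)$ is followed by the pair with first component $\beta_l(b)$.

Suppose that $(a,b)$ is on the cycle and comes from Phase 2 or 3. As $b\notin W$, the point $b$ is a neighbour of an earlier centre $a'$ of Phase 2. The domain of $h$ consists of centres of Phase 2 and of neighbours of centres in $B$. By freshness, its only point within distance $2$ of $a'$ is $a'$ itself. So the next pair is the one at $a'$, which is an older pair of Phase 2. This cannot continue all around a cycle. Hence all pairs of the cycle come from Phase 1. But each such pair can only be followed by a younger pair, which is again impossible.
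\end{proof}

We extend $h$ greedily. While some $b\notin R$ is outside the image, at least $m+1$ points $a$ are outside the domain. For each $l$, at most one choice $h(a)=b$ creates a cycle in $D_l$, so we can choose one that creates none. We then match the last $m$ points of $A$ with $R$. Since $m\geq2$, we can do so in such a way that $h\beta_1$, and hence every $h\beta_l$, has the sign of a cyclic permutation. Now $(h\beta_l)^W$ contains $E_l$, and $h\beta_l$ has an odd number of cycles. All of them meet $R$, and therefore $Y_l$.

We repair the permutations $h\beta_l$ for $l=1,\dots,m$ in turn. Let $\delta=(h\beta_l)^{Y_l}$ and let $\rho$ be the cycle $(y_{l,1}\cdots y_{l,m})$. As $\delta$ has an odd number of cycles, $\rho^{-1}\delta$ is even. Write $\rho^{-1}\delta=\kappa^{-1}\kappa'$ with $\kappa,\kappa'$ cyclic on $Y_l$, and let $\sigma=\kappa\rho^{-1}$, extended by the identity. Then $\sigma\rho=\kappa$ and $\sigma\delta=\kappa'$. We replace $h$ by $\sigma h$, which makes $h\beta_l$ cyclic by \eqref{eq:ind}.

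In each $(h\beta_j)^W$ only the arcs into $Y_l$ change, and no cycle of $h\beta_j$ avoiding $W$ appears. In particular, the paths through $U$ and through the sets $Y_{l'}$ with $l'>l$ are intact. For $j\neq l$, the old arcs into $Y_l$ form a path $v\to y_{l,1}\to\dots\to y_{l,m}$. Here $v\notin Y_l$, because the cycle meets $Y_j$. The new arcs are $v\to\kappa(y_{l,m})$ and $y_{l,s}\to\kappa(y_{l,s})$ for $s<m$. As $\kappa$ is cyclic, they again form a path from $v$ through all of $Y_l$ to $y_{l,m}$. So the cycles of $(h\beta_j)^W$ keep their vertex sets. Earlier repairs are thus preserved and later ones remain possible.

In the end each $h\beta_l$ is cyclic, and the path through $U$ gives $(h\beta_l)^U=\gamma_l$.
\end{proof}

Let $N_0=(18k^6)^{k^2}$.

\begin{proposition}\label{prop:far}
Let $I,J\subseteq[k]$ be disjoint and nonempty, and let $\alpha_i:B\to A$ be a bijection for each $i\in I\cup J$. Suppose that $h_I$ closes all $\alpha_i$ with $i\in I$, that $h_J$ closes all $\alpha_j$ with $j\in J$, and that $h_I$ and $h_J$ have the same sign. If $d(\alpha_i,\alpha_j)\ge N_0$ for all $(i,j)\in I\times J$, then one bijection closes all $\alpha_i$ with $i\in I\cup J$.
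\end{proposition}

\begin{proof}
There are fewer than $k^2$ pairwise distances. So for some $r=(18k^6)^t$ with $0\le t<k^2$, none of them lies in the interval $(r,18k^6r]$. By the triangle inequality, $d(\alpha_i,\alpha_j)\le r$ is an equivalence relation on $I\cup J$. As $r<N_0$, each class lies within $I$ or within $J$. Let $\beta_1,\dots,\beta_m$ represent the classes, where $2\le m\le k$, and let $h_l\in\{h_I,h_J\}$ close the whole $l$-th class. All $\beta_l$ have the same sign.

Take a nonempty $U\subseteq B$ with $\#U\le kr$ outside which each $\alpha_i$ agrees with its representative. Since $6m^4(\#U+m+m^2)\le18k^6r$, Lemma~\ref{lem:order} gives an $h$ that closes each $\beta_l$ and satisfies $(h\beta_l)^U=(h_l\beta_l)^U$. A member of the $l$-th class has the form $\alpha_i=\beta_l\sigma$, where $\sigma$ fixes all points outside $U$. So every cycle of $h\alpha_i$ meets $U$. By \eqref{eq:ind} we have $(h\alpha_i)^U=(h_l\alpha_i)^U$, which is cyclic.
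\end{proof}

\section{Assemblies}\label{sec:ass}

We describe first $\Ham(\T)$, then $\Acyc(\T)$, and finally the spectrum of a sentence.

\subsection{The Hamiltonian assembly problem}

\begin{center}
\begin{tabular}{|rl|}\hline
\textsc{Problem:}& Hamiltonian assembly\\\hline
\textsc{Input:}& A regular tile system $\T$ and a linear system.\\
\textsc{Question:}& Does the set defined by the linear system meet $\Ham(\T)$?\\\hline
\end{tabular}
\end{center}

The next proposition places this problem in NP for each fixed dimension. Its proof occupies this subsection.

\begin{proposition}\label{prop:ham}
For a regular $\T$ of dimension $k$, the set $\Ham(\T)$ is generated in time $\|\T\|^{O(1)}2^{O(k^3)}$.
\end{proposition}

\begin{remark}
Signs cannot be ignored here. Let $k=3$ and take two tiles, each with one port of each of the colours $1,2,3$. One tile has only $\mathsf A$-ports and the other only $\mathsf B$-ports. Let $G_i$ use colour $i$ forwards and colour $i+1$ backwards, modulo $3$. The three permutations $f_{i+1}^{-1}f_i$ multiply to the identity, so $(n,n)\in\Ham(\T)$ forces $n$ to be odd (cf.\ \cite[Lemma~1]{BCK}).
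\end{remark}

\begin{definition}[Splitting]
A \textbf{splitting} $\PP$ partitions each set $I_c$ into nonempty blocks. The regular system $\T/\PP$ has a colour $(c,K)$ for each block $K$ of $I_c$, which carries $K$ with the directions of $c$. In each tile, every port of colour $c$ is replaced by one port of each colour $(c,K)$, on the same side. For a vector $\n$ balanced in $\T$, we identify the ports of colour $(c,K)$ with $A_c\cup B_c$. A \textbf{$\PP$-solution} of $\n$ is a Hamiltonian assembly of $\n$ in $\T/\PP$ in which, for each $c$, all the bijections $f_{(c,K)}:A_c\to B_c$ have the same sign.
\end{definition}

The \emph{trivial} splitting divides no set $I_c$. A balanced vector has a solution for it iff it belongs to $\Ham(\T)$.

If a port $p$ of $\T/\PP$ carries $i$, let $p^i$ be the other port of the same tile or vertex that carries $i$. Two indices $i,j$ carried by $p$ \textbf{diverge} at $p$ if $p^i\ne p^j$. In that case $p^i$ does not carry $j$, since only $p$ and $p^j$ do. Put
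\[
N=2N_0(2q+1)^{k^2}+2q\cdot\#C .
\]
Let $\PP'$ arise from $\PP$ by dividing one block $K$ of some $I_c$ into two blocks $I$ and $J$. This step is \textbf{legal} for $\n$ if, on the vertices of $\n$ in $\T/\PP$, each pair $(i,j)\in I\times J$ diverges at $N$ or more ports of colour $(c,K)$. Legality is a conjunction of linear inequalities in $\n$.

\begin{lemma}\label{lem:merge}
If the step from $\PP$ to $\PP'$ is legal for a balanced $\n$, then $\n$ has a $\PP$-solution iff it has a $\PP'$-solution.
\end{lemma}

\begin{proof}
$[\Rightarrow]$ Use $f_{(c,K)}$ for both new colours.

$[\Leftarrow]$ Take a $\PP'$-solution. For $i\in K$, deleting the edges of colours $(c,I)$ and $(c,J)$ cuts $G_i$ into paths, which we call \emph{$i$-segments}. Each has one end port in $B_c$ and one in $A_c$, and for a fixed $i$ they all run in the same direction between these sets. They define a bijection $\alpha_i:B_c\to A_c$. Joining them by a bijection $h:A_c\to B_c$ gives a single cycle iff $h$ closes $\alpha_i$. We first move these bijections apart.

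\begin{claim}
Let $(i,j)\in I\times J$ and $d(\alpha_i,\alpha_j)<N_0(2q+1)^{k^2}$. Then there is a $\PP'$-solution in which $d(\alpha_i,\alpha_j)$ is larger and each $\alpha_l$, $l\in K$, has changed on at most $q$ points.
\end{claim}
\begin{proof}
For all but $2d(\alpha_i,\alpha_j)$ ports $p\in A_c\cup B_c$, the $i$-segment and the $j$-segment with end $p$ have the same other end. By legality, $i$ and $j$ diverge in $\T/\PP$ at more than $2q\#C$ of these ports. Choose $q$ of them on the same side, so that the ports $p^i$ all have the same colour. This colour carries $i$ but not $j$. So it differs from $(c,K)$ and is also a colour of $\T/\PP'$.

The edge at $p^i$ lies on the $i$-segment of $p$. We thus have $q$ edges of one colour on $q$ distinct $i$-segments. Rematch them by Lemma~\ref{lem:ex}, keeping the assembly Hamiltonian. The rematching is even, because $G_i$ is a single cycle before and after it. So we again have a $\PP'$-solution.

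For each $l$, at most $q$ of the $l$-segments are affected, and no $j$-segment is affected. The final parts of the $q$ chosen $i$-segments are permuted nontrivially. Hence $\alpha_i$ changes, and it changes only at points where it agreed with $\alpha_j$.
\end{proof}

Number the pairs of $I\times J$ as $1,\dots,t$, where $t\le k^2$, and let $d_s=N_0(2q+1)^{t-s}$. For $s=1,\dots,t$, apply the claim to the $s$-th pair until its distance is at least $d_s$. This takes at most $d_s$ applications, and each application changes any distance by at most $2q$. In the end the $s$-th pair has distance at least $d_s-2q\sum_{s'>s}d_{s'}=N_0$.

Proposition~\ref{prop:far}, applied with $h_I=f_{(c,I)}$ and $h_J=f_{(c,J)}$, gives an $h$ that closes all $\alpha_i$ with $i\in K$. It has the sign of $h_I$, as they close a common bijection. Setting $f_{(c,K)}=h$ gives a $\PP$-solution.
\end{proof}

\begin{lemma}\label{lem:few}
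If no step from $\PP$ is legal for $\n$, then divergence occurs at no more than $M=k^2N\cdot\#C$ ports of the vertices of $\n$ in $\T/\PP$.
\end{lemma}

\begin{proof}
Fix one of the at most $k\#C$ colours $(c,K)$. Join $i,j\in K$ if they diverge at fewer than $N$ ports of this colour. This graph is connected, for otherwise splitting off a component would be legal. At all but at most $kN$ of the ports, no pair of a fixed spanning tree diverges, and then no pair diverges at all.
\end{proof}

We now cut the tiles of $\T/\PP$ into \textbf{pieces}: the connected components of the graph on the ports of a tile that joins each $p$ to all the ports $p^i$. A piece is \textbf{straight} if no divergence occurs at its ports. It then consists of two ports that carry the same set. The pieces of all tiles, kept distinct, are the tiles of a system $\Sy$ with the colours of $\T/\PP$. It has $\eta\le k\#C$ colours and $\nu\le k\#T$ tiles. For $\n\in\Nz^T$, let $\hat\n$ assign $n_t$ to each piece of $t$.

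Fix a linear order on the ports of the tiles of $\T$. For any vector over $\Sy$, order the ports of each colour and side first by the port of $\T$ from which they come, and then by the number $s$ of their vertex. Call an assembly in $\Sy$ \textbf{good} if each $G_i$ has exactly one cycle and, for each $c$, all $f_{(c,K)}$ have the same sign with respect to these orders. For $\hat\n$ the orders do not depend on $K$. So, for balanced $\n$, the good assemblies of $\hat\n$ are exactly the $\PP$-solutions of $\n$.

Write $\z\preceq\z'$ if, for each piece $\pi$, the difference $z'_\pi-z_\pi$ is even and nonnegative, and is zero unless $\pi$ is straight and $z_\pi>0$. This relation is transitive. Let
\[
\theta=k(\eta+1)(M+2\nu+2\eta+1).
\]

\begin{lemma}\label{lem:pump}
Let $\z'$ be a balanced vector over $\Sy$.
\begin{enumerate}
\item[(a)] If some $\z\preceq\z'$ has a good assembly, then so does $\z'$.
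\item[(b)] If $\z'$ has a good assembly and at most $M$ non-straight vertices, then some $\z\preceq\z'$ with fewer than $\theta$ vertices has a good assembly.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector $(\z'-\z)/2$ is balanced, so it has an assembly $g$. Add two copies of $g$ to the good assembly of $\z$, giving the copies of a vertex $(\pi,s)$ the numbers $z_\pi+2s-1$ and $z_\pi+2s$. The two copies of an edge are consecutive, in the same order, on both sides. They form no inversion with each other, and any third edge forms an inversion with both or with neither. So no sign changes.

A connected component of $g$ is a ring of straight pieces. All its edges carry the same set $K$, and it is a cycle of $G_i$ for each $i\in K$. Pick one of its edges. Its pieces occur in $\z$, so the main part of the assembly has an edge of the same colour. Switching the two edges merges the ring into the main cycle of each $G_i$ with $i\in K$. We do this for both copies of each ring, using the same colour for both. Each colour undergoes an even number of switches, so the result is good.

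(b) By transitivity, it suffices to find a smaller $\z\preceq\z'$ with a good assembly whenever $\z'$ has at least $\theta$ vertices. \emph{Protect} the non-straight vertices and one vertex of each piece that occurs. Let $t=2\eta+\nu+1$. The cycle of some $G_i$ has at least $\theta/k=(\eta+1)(M+\nu+t)$ edges. It therefore contains $t$ edge-disjoint paths of $\eta+1$ edges without protected inner vertices. Each contains a \emph{detour}: a subpath whose first and last edges are distinct and have the same colour.

The inner vertices of a detour are straight. So all its edges carry the same set $K$, and it is a subpath, possibly reversed, of the cycle of $G_j$ for each $j\in K$. Switching its first and last edges turns its inner vertices into a separate ring. After deleting that ring, each $G_j$ again has exactly one cycle. For $u\in\mathbb F_2^t$, let $f^u$ result from removing in this way the detours $s$ with $u_s=1$, and renumbering the remaining vertices in their old order.

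The sign of each colour in $f^u$ is a polynomial in $u$ of degree at most $2$ over $\mathbb F_2$. To see this, first perform all $t$ switches. Then delete the rings with $u_s=1$. Each edge survives with indicator $1$ or $1-u_s$, and an inversion survives with the product of two such indicators. Finally undo the switches with $u_s=0$, which adds an affine term.

Now require that each of the $\eta$ signs equals its value at $u=0$, and that an even number of copies of each of the $\nu$ pieces is removed. These polynomial equations hold at $u=0$, and the sum of their degrees is at most $2\eta+\nu$, which is less than the number $t$ of variables. By Chevalley's theorem \cite{Che}, such a system over a finite field has a solution $u\neq0$. Then $f^u$ is good and smaller. Its vector $\z$ satisfies $\z\preceq\z'$, since the protected vertices survive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ham}]
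The algorithm guesses a sequence of at most $k\#C$ steps from the trivial splitting to some $\PP$. It guesses a vector $\z$ over the corresponding $\Sy$ with fewer than $\theta$ vertices, together with an assembly of $\z$, and checks that the assembly is good. It outputs the linear system stating that $\n$ is balanced, that all the steps are legal for $\n$, and that $\z\preceq\hat\n$. Since $N$ and $\theta$ are at most $\|\T\|^{O(1)}2^{O(k^3)}$, the running time is as stated.

A solution $\n$ has a $\PP$-solution by Lemma~\ref{lem:pump}(a), so it lies in $\Ham(\T)$ by Lemma~\ref{lem:merge}. Conversely, given $\n\in\Ham(\T)$, perform legal steps for as long as possible. Then $\n$ has a solution for the final splitting, and $\hat\n$ has at most $M$ non-straight vertices by Lemma~\ref{lem:few}. Lemma~\ref{lem:pump}(b) provides $\z$.
\end{proof}

\subsection{Acyclic assemblies}

\begin{proposition}\label{prop:acyc}
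If $\T$ has dimension $k$ and at most three ports per tile, then $\Acyc(\T)$ is generated in time $\|\T\|^{O(k)}2^{O(k^3)}$.
\end{proposition}

\begin{proof}
We build a regular system $\T'$. A \emph{level vector} is an element of $\{0,\dots,L\}^k$. A colour of $\T'$ consists of a colour $c$ of $\T$ and a level vector for each of the two sides. For each $i\in I_c$ we require that the $i$-th level on the exit side minus the $i$-th level on the entry side is $0$ or $1$. The new colour carries only those $i\in I_c$ for which this difference is $0$, with their old directions.

A tile of $\T'$ consists of a tile of $\T$, a level vector $\ell$, and a refinement of the colour of each port that has $\ell$ on the side of that port. We keep only the tiles with at most one $i$-entry for each $i$. Finally, we add colours $*_i$ that carry only $i$. A tile without an $i$-exit receives one of colour $*_i$, and likewise for $i$-entries. Then $\T'$ is regular and $\|\T'\|\le\|\T\|^{O(k)}2^{O(k^2)}$.

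We show that $\Acyc(\T)$ is the image, under the linear map that forgets levels, of the set of vectors of $\Ham(\T')$ in which every colour $*_i$ occurs. Proposition~\ref{prop:ham} then completes the proof.

Given $\n\in\Acyc(\T)$, take the assembly of Proposition~\ref{prop:light}. Let the $i$-th level of a vertex be the number of light edges on the maximal path from it in $G_i$. The edges that still carry $i$ are the heavy ones. They partition the vertices into paths, possibly trivial, which we join into one cycle by edges of colour $*_i$.

Conversely, take a Hamiltonian assembly in $\T'$ that uses every $*_i$, and forget the levels and the added edges. The $i$-th level never increases along an edge of the resulting $G_i$, so it would be constant on a cycle. All edges of that cycle would carry $i$ in $\T'$, and none would have colour $*_i$. This is impossible, since the only cycle of $G_i$ in $\T'$ uses $*_i$.
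\end{proof}

\subsection{Satisfiability for $\Ct$}

Let $\varphi$ be in normal form. As usual, a \textbf{1-type} fixes the truth values of all atoms in $x$, including those of the form $R(x,x)$. A \textbf{2-type} does the same for all atoms in two distinct elements $x,y$. It is \textbf{admissible} if it satisfies $\chi(x,y)\land\chi(y,x)$. A pair of 1-types is \textbf{quiet} if it extends to an admissible 2-type in which all $W_h(x,y)$ and $W_h(y,x)$ are false.

An element $u$ \textbf{points to} $v\ne u$ if some $W_h(u,v)$ holds. Two elements are \textbf{neighbours} if one points to the other. In a model, each element points to at most $D=\sum_hm_h$ others. Put $\Delta=D+(2D+2)(D+k+1)$.

The next lemma, proved in the appendix, and the labelling that follows it adapt standard devices \cite{PH,JMW}.

\begin{lemma}\label{lem:hubs}
In a model of $\varphi$, choose as \textbf{hubs} $2D+2$ elements of each 1-type, or all of them if there are fewer. Then any two 1-types of non-hubs, equal or not, form a quiet pair. Moreover, there is a model with the same elements and the same 1-types in which each non-hub has at most $\Delta$ neighbours.
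\end{lemma}

\begin{definition}[Frame, star]
A \textbf{frame} is a linearly ordered set of \emph{labels}, with a nonempty subset of \emph{hub labels}. Each label has a 1-type satisfying $\chi(x,x)$, and each 1-type belongs to at most $\Delta^2+2D+3$ labels. The 1-types of any two non-hub labels, equal or not, must form a quiet pair.

A \textbf{link} is a triple $(\lambda,\tau,\mu)$, where $\lambda\ne\mu$ are labels and $\tau$ is an admissible 2-type extending their 1-types. Its reverse exchanges the roles of the two ends. A \textbf{star} for $\lambda$ is a possibly empty word of links $(\lambda,\tau_1,\mu_1)\cdots(\lambda,\tau_l,\mu_l)$ such that:
\begin{enumerate}
\item[(S1)] $\mu_1\le\dots\le\mu_l$, and a label is repeated only if it is a non-hub label and $\lambda$ is a hub label.
\item[(S2)] Every hub label $\mu\neq\lambda$ whose 1-type does not form a quiet pair with that of $\lambda$ occurs among the $\mu_s$.
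\item[(S3)] Let $c_h$ be the number of $s$ such that $W_h(x,y)$ holds in $\tau_s$, plus one if $W_h(x,x)$ holds in the 1-type of $\lambda$. Then $c_h\le m_h$, with equality iff $P_h(x)$ holds in that 1-type.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:spec}]
By Lemma~\ref{lem:nf} we may assume that $\varphi$ is in normal form. The algorithm guesses a frame. The stars are recognised by an automaton of exponential size with one initial state for each label $\lambda$. A state stores $\lambda$, the last label read (if any), and the current counts $c_h\le m_h$. Condition (S2) is checked on the labels skipped by a transition, and on those remaining at acceptance.

We turn the automaton into a tile system $\T$ of dimension $k$ with two kinds of colours.
\begin{itemize}
\item Each state is a colour, with $\varepsilon_i=+$ if $c_i=0$ and $\varepsilon_i=-$ if $c_i=1$. Recall that $W_i=F_i$ and $m_i=1$ for $i\in[k]$.
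\item Each link $(\lambda,\tau,\mu)$ with $\lambda<\mu$ is a colour. It has $\varepsilon_i=+$ if $F_i(x,y)$ holds in $\tau$, $\varepsilon_i=-$ if $F_i(y,x)$ holds in $\tau$, and $\varepsilon_i=0$ otherwise.
\end{itemize}
Each initial state gives a \emph{start tile} with one $\mathsf A$-port of that colour. Each accepting state gives an \emph{end tile} with one $\mathsf B$-port of that colour. Each transition gives a tile with a $\mathsf B$-port for its source state, an $\mathsf A$-port for its target state, and a port for the link $(\lambda,\tau,\mu)$ that it reads. If $\lambda<\mu$, this is an $\mathsf A$-port coloured by the link. Otherwise it is a $\mathsf B$-port coloured by the reverse link.

A transition tile has exactly one $i$-exit: the target port if $c_i$ stays $0$, the source port if $c_i$ stays $1$, and the link port if $c_i$ changes. So $\T$ is a tile system. An accepting run is represented by a chain of tiles joined by state edges. Within the chain, all edges of $G_i$ lead towards the vertex whose link port is an $i$-exit, or towards the end tile if there is no such vertex. Consequently:
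\begin{itemize}
\item[$(\ast)$] if an assembly consists of such chains, then $G_i$ is acyclic iff the link edges carrying $i$ form an acyclic digraph on the set of chains.
\end{itemize}

\begin{claim}
The vectors of 1-type cardinalities of the models of $\varphi$ are exactly those obtained as follows. Take a frame and some $\n\in\Acyc(\T)$ in which the start tile of each hub label occurs once, and count the start tiles of each 1-type.
\end{claim}
\begin{proof}
$[\Rightarrow]$ Apply Lemma~\ref{lem:hubs} to a model. Give each hub its own label. Label each non-hub by its 1-type and a number in $[\Delta^2+1]$, so that elements at distance $1$ or $2$ in the neighbour graph of the non-hubs get different numbers. This can be done greedily. The labels used, in any order, form a frame.

The links from an element to its neighbours, sorted by label, form a star. Indeed, (S1) follows from the labelling, (S2) holds because two distinct non-neighbours have a quiet pair of 1-types, and (S3) is the counting part of $\varphi$. Represent each star by its chain, and join the two link ports that belong to each pair of neighbours. This assembly is acyclic by $(\ast)$.

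$[\Leftarrow]$ Take an acyclic assembly of $\n$. Its state edges form chains and rings. The counts would be constant around a ring, so a ring would be a cycle of $G_1$. Hence there are only chains, and each spells a star for some label. We take the chains as elements, with the 1-types of their labels.

A link edge joins elements with distinct labels. No two link edges join the same two elements: each of the two stars would repeat the label of the other, which (S1) forbids. We can thus give each linked pair the 2-type of its link.

Consider two distinct elements $u,v$ that are not linked. If neither has a hub label, their 1-types form a quiet pair by the definition of a frame. If $v$ has a hub label, it is the only element with that label. This label then does not occur in the star of $u$, and the pair is quiet by (S2). In both cases we choose a 2-type that witnesses quietness.

The resulting structure satisfies $\forall x\forall y\,\chi$. It satisfies the counting conjuncts by (S3), and each $F_i$ is acyclic by $(\ast)$.
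\end{proof}

Both the frame and $\|\T\|$ have size $2^{|\varphi|^{O(1)}}$, and $k\le|\varphi|$. By Proposition~\ref{prop:acyc}, the set $\Acyc(\T)$ is generated in time $2^{|\varphi|^{O(1)}}$. To each linear system we add the equations for the hub labels, and equations expressing the size of the model and of each unary predicate as a number of start tiles. By the claim, these systems generate the spectrum. A solvable one has a solution of exponential bit length, which gives the bound on the size of a model.
\end{proof}

\section{Conclusion}

Over finite structures, two-variable logic with counting keeps its complexity and its semilinear spectra when any number of relations are required to be successors, forests or connected. The combinatorial reason is that Hamiltonian cycles which diverge often enough constrain one another only through signs.

Two questions remain. The first is whether the 2\nexp bound of \cite{MW} for possibly infinite orders can also be lowered to \nexp. The second is whether Corollary~\ref{cor:reach} extends to paths described by regular expressions. Such a path may use one edge several times, which our tile systems do not allow.

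\appendix
\section{Remaining proofs}

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
Express all quantifiers by $\exists^{\ge m}$ with $m\ge1$. Take an innermost quantified subformula. Up to exchanging the variables, it is $\exists^{\ge m}y\,\psi(x,y)$. Replace it by $P(x)$ and add the conjuncts
\begin{gather*}
\forall x\forall y\,\bigl((W(x,y)\to\psi)\land(\lnot P(x)\land\psi\to W(x,y))\bigr),\\
\forall x\,\bigl(\exists^{\le m}y\,W(x,y)\land(P(x)\leftrightarrow\exists^{=m}y\,W(x,y))\bigr),
\end{gather*}
where $P$ and $W$ are new. They force $P(x)$ to be equivalent to the replaced formula. Every structure can be expanded to satisfy them: let $W$ select $m$ witnesses for each element, or all witnesses if there are fewer. Repeat until the original sentence is quantifier-free, and close it universally. If $k=0$, add an unused forest. Finally, add the asymmetry condition and the counting conjunct for each $F_i$, with a new $P_i$. Every forest satisfies these when $P_i$ is the set of its non-roots.
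\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
Let $e=2D+2$. The 1-type of a non-hub has $e$ hubs. Among the $e(e-1)/2$ pairs of hubs of one such type, at most $eD$ are pairs of neighbours. Among the $e^2$ pairs formed from two different such types, at most $2eD$ are. In both cases some pair is not a pair of neighbours, and its 2-type witnesses quietness.

Among the models with the given elements and 1-types, take one with the fewest pairs $(u,v)$ such that $u$ points to a non-hub $v$. Let $v$ be a non-hub, and let $H$ be the set of the $e$ hubs of its 1-type. Call an element $u$ \emph{blocked} if one of the following holds:
\begin{itemize}
\item $v$ points to $u$;
\item $u\in H$, or some member of $H$ points to $u$;
\item for some $i$, we have $F_i(u,v)$ and an $F_i$-path leads from a member of $H$ to $u$.
\end{itemize}
The last case applies to at most one $u$ for each $i$ and each member of $H$. So at most $D+e+eD+ek=\Delta$ elements are blocked.

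Suppose that a neighbour $u$ of $v$ is not blocked. Then $u$ points to $v$. Since $e>D$, some $v'\in H$ is not a neighbour of $u$. Exchange the 2-types of $(u,v)$ and $(u,v')$. This preserves the 1-types and $\forall x\forall y\,\chi$. It preserves all counts, because neither $v$ nor $v'$ points to $u$. A forest changes only if the parent of $u$ moves from $v$ to $v'$. This creates no cycle, as no path of that forest leads from $v'$ to $u$. We obtain a model that contradicts minimality. Hence all neighbours of $v$ are blocked.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reach}]
Working from the inside out, replace each reachability formula by a new atom $P(x)$. Take a new forest $F$, and add the universal closures of
\begin{gather*}
\vartheta(x)\to P(x),\qquad \psi(x,y)\land P(y)\to P(x),\\
F(x,y)\to\psi(x,y)\land P(y),\qquad P(x)\land\lnot\vartheta(x)\to\exists y\,F(x,y).
\end{gather*}
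By the first line, $P$ contains every element from which $\vartheta$ is reachable. By the second line and the acyclicity of $F$, it contains no other element. Conversely, the intended $P$ satisfies these sentences when $F$ selects the first step of a shortest path. The translation is polynomial and preserves the models up to reducts. Strong connectivity says that a marked element is reachable from every element along both $\psi$ and its converse. Connectivity is strong connectivity of the symmetric closure.
\end{proof}

\end{document}
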